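# A short proof of the chordal Komatu–Loewner equation for evolution families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murayama proved that every chordal evolution family on parallel slit half-planes satisfies a Komatu–Loewner equation driven by a measurable family of probability measures. We give a short proof of this theorem, with the same hypotheses and conclusions. The complex Poisson kernel is used on one fixed domain at a time, so its dependence on the slits plays no role. The integral representation behind the equation is reduced to Nevanlinna's formula on the half-plane. Brownian motion with darning is not used.

## 1. Introduction

Loewner's method describes a family of univalent functions by a differential equation in time. For evolution families on the upper half-plane $\mathbb H$, this equation is driven by probability measures on $\mathbb R$; see Aleksandrov, Aleksandrov and Sobolev [3] and Goryainov and Ba [8]. Murayama [10, Theorem 2.2] extended the result to finitely connected domains. The purpose of this paper is to prove his theorem by elementary function theory. We begin with the kernel of the equation and the earlier work on it.

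A *parallel slit half-plane* is a domain $D=\mathbb H\setminus K$, where $K$ is the union of disjoint, non-degenerate, compact horizontal segments $C_1,\dots,C_N\subset\mathbb H$. Let $P_D(z,\xi)$ be the ordinary Poisson kernel of $D$ at $\xi\in\mathbb R$, and let $\omega_j$ be the harmonic measure of $C_j$. The period matrix of $\omega_1,\dots,\omega_N$ is invertible [1, Chapter 6, §5]. Hence there are unique real numbers $c_j(\xi)$ such that
$$
K_D^*(z,\xi)=P_D(z,\xi)+\sum_{j=1}^N c_j(\xi)\,\omega_j(z) \tag{1.1}
$$
has a single-valued harmonic conjugate in $z$. The *complex Poisson kernel* $\Psi_D(\cdot,\xi)$ is the holomorphic function with imaginary part (1.1) that tends to $0$ at infinity. This is the kernel defined in [10, Section 1].

For mappings generated by a growing curve, Komatu [9] and Bauer and Friedrich [4] obtained the equation in the sense of a one-sided derivative. The derivative from the other side is harder, because the domain of the kernel moves as the limit is taken. Chen, Fukushima and Rohde [6] overcame this by means of Brownian motion with darning (BMD) and a Lipschitz estimate for $\Psi_D$ as a function of $D$ [6, Theorem 9.1]. In the radial case, Böhm and Lauf [5] used kernel convergence instead.

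The proof in [10] builds on [6] and makes the continuity of $\Psi_D$ in $D$ uniform in $\xi$. This continuity is used twice: to prove an integral representation of conformal mappings by exhausting the domain, and to pass to the limit in symmetric difference quotients. That proof also uses Brownian hitting estimates, continuation to a Riemann surface glued along the slits, and the quasi-hyperbolic metric.

Two observations remove the need for all of these tools.

First, the representation holds for a whole cone of holomorphic functions, univalent or not, and it follows from the half-plane case by a Cauchy integral. The cone contains the increments of an evolution family. This gives a Lipschitz estimate in time on the *initial* domain.

Second, the theorem concerns almost every time, and the Lipschitz estimate already provides a two-sided derivative at almost every time. It remains only to identify that derivative, which can be done from one side. We choose the side on which the kernel does not move.

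Several steps have well-known models. The scheme of representing increments by measures and taking a vague limit comes from [8, 10], and the convenient side is, after time reversal, the one used in [9, 4]. The use of Vitali's theorem to find a common null set is classical [11, Theorem 6.2]; see [7, Section 2] for flows on varying domains. The argument for the total mass is that of [3], also used in [10]. Lemma 3.1(ii) is a version of the maximum principle for BMD-harmonic functions, and a radial counterpart of the contour computation in Lemma 3.2 appears in [5, Section 3].

Section 2 states the results, and Section 3 treats the kernel on a fixed domain. We prove the integral representation in Section 4 and the main theorem in Section 5. Section 6 comments on the scope of the method. No result of [6] or [10] is used in the proofs.

## 2. Main results

### 2.1. Assumptions

Write $\mathbb H_\eta=\{\operatorname{Im}z>\eta\}$ and $\triangle_\theta=\{\theta<\arg z<\pi-\theta\}$. For a holomorphic function $p$, put
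$$
\operatorname{res}p=-\lim_{z\to\infty,\ z\in\triangle_\theta}z\,p(z),
$$
provided that this limit exists and is finite for every $\theta\in(0,\pi/2)$.

As in [10], we consider univalent functions $f\colon D\to D'$ between parallel slit half-planes with the following properties.

- **(H.1)** For some $\eta$, $f(z)-z\to0$ as $z\to\infty$ in $\mathbb H_\eta$.
- **(H.2)** The number $\operatorname{res}(f-\mathrm{id})$, called the *angular residue* of $f$, exists.
- **(H.3)** The set $F=D'\setminus f(D)$ is relatively closed in $\mathbb H$, and $\mathbb H\setminus F$ is a simply connected domain.

The set $F$ may be unbounded. Under (H.1), $f$ maps all distant points of $\triangle_\theta$ into $\triangle_{\theta/2}$, and $f(z)/z\to1$ there. Consequently
$$
\operatorname{res}(p\circ f)=\operatorname{res}p \tag{2.1}
$$
whenever the right-hand side exists.

### 2.2. Komatu–Loewner equation for evolution families

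Let $I$ be $[0,T)$ with $0<T\le\infty$, or $[0,T]$ with $0<T<\infty$. Let $D_t$, $t\in I$, be parallel slit half-planes.

**Definition 2.1.** An *evolution family* over $(D_t)$ consists of univalent functions $\phi_{t,s}\colon D_s\to D_t$, for $s\le t$ in $I$, which satisfy (H.1)–(H.3) and the following conditions:

1. $\phi_{t,t}=\mathrm{id}$;
2. $\phi_{u,s}=\phi_{u,t}\circ\phi_{t,s}$ for $s\le t\le u$;
3. the angular residue $\lambda(t)$ of $\phi_{t,0}$ is continuous in $t$.

Lemma 5.1 will show that $\lambda$ is real and non-decreasing. Let $m_\lambda$ be its Stieltjes measure, and set
$$
\tilde\partial_t^\lambda\phi_{t,t_0}(z)=\lim_{\delta\downarrow0}\frac{\phi_{t+\delta,t_0}(z)-\phi_{t-\delta,t_0}(z)}{\lambda(t+\delta)-\lambda(t-\delta)}.
$$
The space $\mathcal P(\mathbb R)$ of Borel probability measures carries the weak topology, which on this space agrees with the vague one.

**Theorem 2.2** (Murayama [10, Theorem 2.2]). *Let $(\phi_{t,s})$ be an evolution family. There are a Borel set $N_0\subset I$ with $m_\lambda(N_0)=0$ and a Borel mapping $I\ni t\mapsto\nu_t\in\mathcal P(\mathbb R)$ such that*
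$$
\tilde\partial_t^\lambda\phi_{t,t_0}(z)=\pi\int_{\mathbb R}\Psi_{D_t}(\phi_{t,t_0}(z),\xi)\,\nu_t(d\xi) \tag{2.2}
$$
*for all $t_0\in[0,T)$, $t\in(t_0,T)\setminus N_0$ and $z\in D_{t_0}$. The equation determines $\nu_t$ uniquely for every $t\in(0,T)\setminus N_0$.*

### 2.3. Integral representation

We call a holomorphic function $p$ on $D$ *admissible* if, for each $j$, $\operatorname{Im}p(z)$ tends to a finite constant as $z\to C_j$. Admissible functions form a real vector space, which contains the identity. Measures are always non-negative. For a finite Borel measure $\mu$ on $\mathbb R$, put
$$
\Psi_D[\mu](z)=\pi\int_{\mathbb R}\Psi_D(z,\xi)\,\mu(d\xi).
$$

**Theorem 2.3.** *Let $D$ be a parallel slit half-plane.*

(i) *The function $p=\Psi_D[\mu]$ is admissible, and $\operatorname{res}p=\mu(\mathbb R)$. For every $\eta>0$, it tends to $0$ as $z\to\infty$ in $\mathbb H_\eta$. It determines $\mu$ through*
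$$
\int_{\mathbb R}\chi\,d\mu=\lim_{\varepsilon\downarrow0}\frac1\pi\int_{\mathbb R}\chi(x)\operatorname{Im}p(x+i\varepsilon)\,dx,\qquad \chi\in C_c(\mathbb R). \tag{2.3}
$$

(ii) *If $p$ is admissible, $\operatorname{Im}p\ge0$, and $\operatorname{res}p$ exists, then $p=\Psi_D[\mu]$ for some finite Borel measure $\mu$.*

We take the case without slits as known, in the following form [2, Chapter 3].

**Nevanlinna's formula.** *If $g$ is holomorphic on $\mathbb H$, $\operatorname{Im}g\ge0$, and $g(iy)=O(1/y)$ as $y\to\infty$, then*
$$
g(z)=g_\mu(z):=\int_{\mathbb R}\frac{\mu(d\xi)}{\xi-z}
$$
*for a finite Borel measure $\mu$. Moreover, for every such measure, (2.3) holds with $p=g_\mu$ (Stieltjes inversion).*

## 3. Analysis of the complex Poisson kernel

Throughout this section $D=\mathbb H\setminus K$ is fixed. Let $\Omega$ be the complement, in the Riemann sphere, of $K$ and its mirror image in $\mathbb R$. Let $\mathcal R$ be the real vector space of holomorphic functions $h$ on $\Omega$ such that
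$$
h(\bar z)=\overline{h(z)},\qquad h(\infty)=0.
$$
For $h\in\mathcal R$, the function $\operatorname{Im}h$ vanishes on $\mathbb R\cup\{\infty\}$. We denote by $\Gamma$ a cycle consisting of one thin, positively oriented ellipse around each slit, with foci at its endpoints.

### 3.1. Admissible functions

**Lemma 3.1.** *Let $p$ be admissible.*

(i) *The integral $\int_\Gamma p\,dz$ is real.*

(ii) *If $\operatorname{Im}p$ is bounded below and $\liminf_{z\to\xi}\operatorname{Im}p(z)\ge0$ for all $\xi\in\mathbb R$, then $\operatorname{Im}p\ge0$.*

*Proof.* Let $v_j$ be the limit of $\operatorname{Im}p$ at $C_j=[a-2r,a+2r]$, where $r>0$. The mapping $J(\zeta)=a+r(\zeta+\zeta^{-1})$ takes a thin annulus $1<|\zeta|<R$ conformally onto a neighborhood of $C_j$ with $C_j$ removed. Write $p\circ J=\sum_{n\in\mathbb Z}b_n\zeta^n$.

On the circle $|\zeta|=\rho$, the $n$th Fourier coefficient of $\operatorname{Im}(p\circ J)$ is $(b_n\rho^n-\overline{b_{-n}}\rho^{-n})/2i$. Since this function tends uniformly to $v_j$ as $\rho\downarrow1$,
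$$
\operatorname{Im}b_0=v_j,\qquad b_{-1}=\overline{b_1}. \tag{3.1}
$$

(i) The integral of $p$ around $C_j$ equals $2\pi i r(b_{-1}-b_1)=4\pi r\operatorname{Im}b_1$, which is real.

(ii) Let $m=\min(0,v_1,\dots,v_N)$. Apply the minimum principle on $D$ to $\operatorname{Im}p+\varepsilon\log|z+i|$ and let $\varepsilon\downarrow0$. This gives $\operatorname{Im}p\ge m$.

Suppose that $m=v_j<0$. By (3.1), $\operatorname{Im}(p\circ J)$ has mean $m$ on every circle in the annulus at $C_j$, so it equals $m$ there. Then $\operatorname{Im}p\equiv m$ on $D$, contrary to the condition on $\mathbb R$. Hence $m=0$. ∎

**Lemma 3.2.** *Let $g$ be holomorphic on $\mathbb H$ and let $h\in\mathcal R$. If $g+h$ is admissible, then $\operatorname{res}h=0$.*

*Proof.* Write $h(z)=b/z+O(z^{-2})$ at infinity. Deform a large circle into $\Gamma$ and its positively oriented mirror image. The symmetry of $h$ gives
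$$
2\pi i\,b=\int_\Gamma h\,dz-\overline{\int_\Gamma h\,dz}.
$$
Since $\int_\Gamma h\,dz=\int_\Gamma(g+h)\,dz$ is real by Lemma 3.1(i), we get $b=0$. ∎

### 3.2. Dependence on the boundary point

**Lemma 3.3.** *We have*
$$
\pi\Psi_D(z,\xi)=\frac1{\xi-z}+h_\xi(z),\qquad h_\xi\in\mathcal R, \tag{3.2}
$$
*where $\operatorname{Im}h_\xi$ is bounded on $\Omega$ uniformly in $\xi$. For locally uniform convergence on $\Omega$, the mapping $\xi\mapsto h_\xi$ is continuous and tends to $0$ as $|\xi|\to\infty$.*

*Proof.* Let $u_\xi$ solve the Dirichlet problem on $D$ with data $\operatorname{Im}(\xi-z)^{-1}$ on $K$ and $0$ on $\mathbb R\cup\{\infty\}$. Then $\pi P_D(z,\xi)=\operatorname{Im}(\xi-z)^{-1}-u_\xi(z)$. If $h_\xi$ is defined on $D$ by (3.2), it follows that
$$
\operatorname{Im}h_\xi=-u_\xi+\pi\sum_jc_j(\xi)\,\omega_j .
$$
This vanishes on $\mathbb R\cup\{\infty\}$, so reflection extends $h_\xi$ to an element of $\mathcal R$.

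In the supremum norm, the boundary data depend continuously on $\xi$ and tend to $0$ as $|\xi|\to\infty$. By the maximum principle, so does $u_\xi$. The vector $(\pi c_j(\xi))_j$ is a fixed matrix applied to the periods of $u_\xi$, and periods are continuous in the supremum norm. Hence $\operatorname{Im}h_\xi$ has the same two properties. Finally, for holomorphic functions on $\Omega$ that vanish at $\infty$, uniform convergence of the imaginary parts implies locally uniform convergence. ∎

In particular, the family $(h_\xi)_{\xi\in\mathbb R}$ is locally bounded on $\Omega$. Schwarz's lemma at infinity then gives $\sup_\xi|h_\xi(z)|=O(1/|z|)$. We obtain the two facts about the kernel that Section 5 needs.

- **(K.1)** For each $z\in D$, the function $\Psi_D(z,\cdot)$ is continuous on $\mathbb R$ and vanishes at infinity.
- **(K.2)** The function $B_D(z):=\pi\sup_\xi|\Psi_D(z,\xi)|$ is locally bounded on $D$, and $B_D(iy)=O(1/y)$ as $y\to\infty$.

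## 4. Proof of Theorem 2.3

(i) By Lemma 3.3,
$$
\Psi_D[\mu]=g_\mu+h_\mu,\qquad h_\mu:=\int_{\mathbb R}h_\xi\,\mu(d\xi)\in\mathcal R .
$$
Near the slits, $\operatorname{Im}\Psi_D(z,\xi)$ is bounded uniformly in $\xi$, and it tends to $c_j(\xi)$ as $z\to C_j$. Thus $\Psi_D[\mu]$ is admissible by bounded convergence, and Lemma 3.2 gives $\operatorname{res}h_\mu=0$.

Bounded convergence also shows that $\operatorname{res}g_\mu=\mu(\mathbb R)$ and that $g_\mu\to0$ at infinity in $\mathbb H_\eta$. Since $h_\mu(\infty)=0$, both assertions about infinity follow. Formula (2.3) is Stieltjes inversion, because $\operatorname{Im}h_\mu(x+i\varepsilon)\to0$ locally uniformly in $x$.

(ii) For $z\notin K$, let
$$
k(z)=-\frac1{2\pi i}\int_\Gamma\frac{p(w)}{w-z}\,dw,
$$
with the ellipses taken so thin that $z$ lies outside them. The function $k$ is holomorphic off $K$ and vanishes at infinity. By Cauchy's formula, $p-k$ extends holomorphically to $\mathbb H$. Put
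$$
h(z)=k(z)+\overline{k(\bar z)},\qquad g=p-h.
$$
Then $h\in\mathcal R$, and $g$ is holomorphic on $\mathbb H$.

On $D$ we have $\operatorname{Im}g\ge-\operatorname{Im}h$, and the right-hand side tends to $0$ at every point of $\mathbb R\cup\{\infty\}$. The minimum principle on $\mathbb H$ gives $\operatorname{Im}g\ge0$. Also $g(iy)=O(1/y)$, since this holds for $p$ and $h$. By Nevanlinna's formula, $g=g_\mu$ for some $\mu$.

Now $p-\Psi_D[\mu]=h-h_\mu$ is admissible and belongs to $\mathcal R$. Its imaginary part is therefore bounded and vanishes on $\mathbb R$. Lemma 3.1(ii), applied with both signs, shows that $h-h_\mu$ is constant. Its value at infinity is $0$. ∎

**Corollary 4.1.** *Let $f\colon D\to D'$ be univalent and satisfy (H.1)–(H.3). Then $f$ is admissible, $\operatorname{Im}f(z)\ge\operatorname{Im}z$, and*
$$
f=\mathrm{id}+\Psi_D[\mu]
$$
*for a finite measure $\mu$ whose mass is the angular residue of $f$. The lowest slit of $D'$ is at least as high as the lowest slit of $D$.*

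*Proof.* By (H.3), $f(D)$ is the simply connected domain $\mathbb H\setminus F$ with the slits of $D'$ removed. A homeomorphism between finitely connected domains induces a bijection between their ends, that is, between the components of their complements in the sphere. The outer components correspond to each other because $f(iy)\to\infty$. So the slits correspond bijectively, and $f(z)$ approaches a slit of $D'$ as $z$ approaches the corresponding slit of $D$. Hence $f$ is admissible, and so is $p=f-\mathrm{id}$.

We have $\operatorname{Im}p(z)>-\operatorname{Im}z$ on $D$. By (H.1), $|p|<1$ on $\mathbb H_R$ for large $R$. Thus Lemma 3.1(ii) applies and gives $\operatorname{Im}p\ge0$. The representation follows from Theorem 2.3. Letting $z$ tend to a slit in $\operatorname{Im}f(z)\ge\operatorname{Im}z$ proves the last assertion. ∎

**Remark 4.2.** Theorem 2.7 of [10] also identifies $\mu$. We do not need this, but it follows quickly. With $R$ as above, Rouché's theorem gives $f(\mathbb H_R)\supset\mathbb H_{R+2}$, so injectivity gives $\operatorname{Im}f\le R+2$ on $D\setminus\mathbb H_R$. The Poisson integral of $\mu$ is therefore bounded near $\mathbb R$, and Fatou's theorem yields $\mu(d\xi)=\pi^{-1}\operatorname{Im}f(\xi+i0)\,d\xi$.

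## 5. Proof of Theorem 2.2

Fix an evolution family. By Corollary 4.1 we may write $\phi_{u,s}=\mathrm{id}+\Psi_{D_s}[\mu_{u,s}]$. The composition rule then gives
$$
\phi_{u,t_0}-\phi_{s,t_0}=\Psi_{D_s}[\mu_{u,s}]\circ\phi_{s,t_0},\qquad t_0\le s\le u. \tag{5.1}
$$

### 5.1. Continuity in time

**Lemma 5.1.** *For $t_0\le s\le u$, we have $\mu_{u,s}(\mathbb R)=\lambda(u)-\lambda(s)$ and*
$$
|\phi_{u,t_0}(z)-\phi_{s,t_0}(z)|\le B_{D_{t_0}}(z)\,(\lambda(u)-\lambda(s)),\qquad z\in D_{t_0}. \tag{5.2}
$$
*In particular, $\lambda$ is non-decreasing, with $\lambda(0)=0$.*

*Proof.* By (2.1), the right-hand side of (5.1) has $\operatorname{res}$ equal to $\mu_{u,s}(\mathbb R)$. For $t_0=0$, the left-hand side has $\operatorname{res}$ equal to $\lambda(u)-\lambda(s)$. This proves the first assertion.

By Corollary 4.1, the left-hand side of (5.1) is admissible on $D_{t_0}$, and the right-hand side has non-negative imaginary part. Theorem 2.3 therefore represents this function as $\Psi_{D_{t_0}}[\mu]$ with $\mu(\mathbb R)=\lambda(u)-\lambda(s)$. This gives (5.2). ∎

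The next lemma is needed only for measurability. Let $\eta$ be the height of the lowest slit of $D_0$. By Corollary 4.1, the strip $S=\{0<\operatorname{Im}z<\eta\}$ lies in every $D_t$.

**Lemma 5.2.** *For each $z\in S$, the function $(s,t)\mapsto\phi_{t,s}(z)$ is continuous on $\{(s,t)\in I^2: s\le t\}$.*

*Proof.* Fix $\tau\in I$ and let $U=\{z\in S:\phi_{\tau,0}(z)\in S\}$. This open set is non-empty, because $\phi_{\tau,0}(z)-z\to0$ at infinity along the line $\operatorname{Im}z=\eta/2$, by Theorem 2.3(i). Since $\operatorname{Im}\phi_{s,0}(z)$ is non-decreasing in $s$, we have $\phi_{s,0}(U)\subset S$ for all $s\le\tau$.

Let $(s_n,t_n)\to(s,t)$ with $s_n\le t_n\le\tau$. The functions $\phi_{t_n,s_n}|_S$ take values in $\mathbb H$, so they form a normal family. Let $\psi$ be a subsequential limit, possibly $\infty$. By (5.2), we can pass to the limit in $\phi_{t_n,s_n}\circ\phi_{s_n,0}=\phi_{t_n,0}$ to obtain $\psi\circ\phi_{s,0}=\phi_{t,0}$ on $U$. Thus $\psi=\phi_{t,s}$ on the open set $\phi_{s,0}(U)$, and hence on $S$. ∎

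### 5.2. Differentiation

By (5.2), for each $z\in D_0$ there is a Lipschitz function $F_z$ on the interval $\lambda(I)$ such that
$$
F_z(\lambda(t))=\phi_{t,0}(z).
$$
Choose a countable set $A\subset D_0$ with an accumulation point in $D_0$. Let $E\subset\lambda(I)$ be a Borel set of Lebesgue measure zero that contains

- the endpoints of $\lambda(I)$ that belong to it;
- the countably many values that $\lambda$ takes more than once;
- every point at which some $F_a$, $a\in A$, is not differentiable.

Put $N_1=\lambda^{-1}(E)$. The image of $m_\lambda$ under $\lambda$ is Lebesgue measure on $\lambda(I)$, so $m_\lambda(N_1)=0$. If $t\in I\setminus N_1$, then $0<t<T$ and $\lambda(u)\ne\lambda(t)$ for all $u\ne t$.

**Proposition 5.3.** *For every $t\in I\setminus N_1$ there is a measure $\nu_t$ with $\nu_t(\mathbb R)\le1$ such that, for all $t_0\in[0,t]$,*
$$
\lim_{u\to t,\ u\ge t_0}\frac{\phi_{u,t_0}-\phi_{t,t_0}}{\lambda(u)-\lambda(t)}=\Psi_{D_t}[\nu_t]\circ\phi_{t,t_0} \tag{5.3}
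$$
*locally uniformly on $D_{t_0}$. The limit is two-sided if $t_0<t$.*

*Proof.* By (5.2) and (K.2), the quotients in (5.3) are locally bounded on $D_{t_0}$. At a point $\phi_{t_0,0}(a)$ with $a\in A$, they converge to $F_a'(\lambda(t))$. These points accumulate in $D_{t_0}$, so Vitali's theorem shows that the limit exists locally uniformly.

We compute the limit from the right. For $u>t$, the measure $\sigma_u=\mu_{u,t}/(\lambda(u)-\lambda(t))$ has mass one. By Helly's selection theorem, there is a sequence $u_n\downarrow t$ such that $\sigma_{u_n}$ converges vaguely to a measure $\nu_t$ of mass at most one. This choice does not involve $t_0$. By (5.1),
$$
\frac{\phi_{u_n,t_0}(z)-\phi_{t,t_0}(z)}{\lambda(u_n)-\lambda(t)}=\pi\int_{\mathbb R}\Psi_{D_t}(\phi_{t,t_0}(z),\xi)\,\sigma_{u_n}(d\xi).
$$
The integrand does not depend on $n$. By (K.1) it is continuous and vanishes at infinity, so vague convergence gives (5.3). ∎

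For $t_0<t$, the symmetric quotient defining $\tilde\partial_t^\lambda$ is a convex combination of the quotients in (5.3) at $u=t+\delta$ and $u=t-\delta$. Hence (2.2) holds for all $t\in(t_0,T)\setminus N_1$.

### 5.3. Properties of the driving measures

**Total mass.** For $t\in I\setminus N_1$, put $q_t=\Psi_{D_t}[\nu_t]\circ\phi_{t,0}$. By (5.3), $q_t(z)$ is a Borel function of $t$, and it equals $F_z'(\lambda(t))$ whenever this derivative exists. Since $F_z$ is Lipschitz,
$$
\phi_{\tau,0}(z)-z=\int_{[0,\tau]\setminus N_1}q_t(z)\,m_\lambda(dt),\qquad \tau\in I. \tag{5.4}
$$
Take $z=iy$, multiply by $-iy$, and let $y\to\infty$. The left-hand side tends to $\lambda(\tau)$. The integrand tends to $\operatorname{res}q_t=\nu_t(\mathbb R)$, by (2.1) and Theorem 2.3(i). By (5.2) it is dominated by $yB_{D_0}(iy)$, which stays bounded by (K.2).

It follows that $t\mapsto\nu_t(\mathbb R)$ is Borel and
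$$
m_\lambda([0,\tau])=\lambda(\tau)=\int_{[0,\tau]\setminus N_1}\nu_t(\mathbb R)\,m_\lambda(dt).
$$
Since $\nu_t(\mathbb R)\le1$ and $\tau$ is arbitrary, the Borel set
$$
N_0=N_1\cup\{t\in I\setminus N_1:\nu_t(\mathbb R)<1\}
$$
is $m_\lambda$-null. On $N_0$ we set $\nu_t=\delta_0$.

**Measurability.** For $t\in I\setminus N_0$ and $z\in S$, formula (5.3) with $t_0=t$ gives
$$
\Psi_{D_t}[\nu_t](z)=\lim_{n\to\infty}\frac{\phi_{t+1/n,\,t}(z)-z}{\lambda(t+1/n)-\lambda(t)}.
$$
This is continuous in $z$ and, by Lemma 5.2, Borel in $t$. The inversion formula (2.3) involves only points of $S$ once $\varepsilon<\eta$. It therefore shows that $t\mapsto\int\chi\,d\nu_t$ is Borel for each $\chi\in C_c(\mathbb R)$.

The functionals $\nu\mapsto\int\chi\,d\nu$ generate the topology of $\mathcal P(\mathbb R)$. This topology is second countable, so they also generate its Borel $\sigma$-algebra. Thus $t\mapsto\nu_t$ is Borel.

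**Uniqueness.** Let $t\in(0,T)\setminus N_0$, and suppose that (2.2) with $t_0=0$ also holds for a measure $\nu'\in\mathcal P(\mathbb R)$. Then $\Psi_{D_t}[\nu']=\Psi_{D_t}[\nu_t]$ on the open set $\phi_{t,0}(D_0)$, and hence on $D_t$. By (2.3), $\nu'=\nu_t$.

This completes the proof of Theorem 2.2. ∎

## 6. Concluding remarks

Proposition 5.3 gives the ordinary two-sided derivative with respect to $\lambda$, of which the symmetric derivative in (2.2) is a consequence. The equation for Loewner chains $(f_t)$ is obtained in [10, Section 2.2] by substituting $\phi_{t,s}=f_t^{-1}\circ f_s$ into (2.2), and that deduction is unchanged.

The dependence of $\Psi_D$ on $D$ could be ignored because the theorem allows a null set of times. The present argument does not give the differentiability at *every* time proved for growing curves in [6]. Nor do we address the separate converse problem of constructing an evolution family from prescribed measures $\nu_t$ [10, Theorems 2.5 and 2.6].
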